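\documentclass[12pt]{article}
\usepackage{amsmath,cite}
\def\vub{|V_{ub}|}
\def\gev{\,\mathrm{GeV}}
\def\ps{\,\mathrm{ps}}
\begin{document}

\begin{center}\Large\bfseries
$\vub$ from Exclusive Semileptonic $B\to\rho$ Decays\\
with Unquenched Form Factors
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\begin{center}\textbf{Abstract}\end{center}
We obtain the $B\to\rho$ form factors at high $q^2$ from published
$2+1$ flavour lattice results for $B\to K^*$, $B_s\to K^*$ and
$B_s\to\phi$. The relation we use is exact for any additive dependence
on the daughter and spectator quark masses. With light-cone sum rules
at low $q^2$ and the world-average branching fraction, we find
$\vub=(3.22\pm0.10_{\rm exp}\pm0.17_{\rm LCSR}\pm0.16_{\rm lat})
\times10^{-3}$. To our knowledge this is the first value from this
decay with unquenched lattice input. Its error is $7.7\%$, compared
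with $8.4$--$10.6\%$ for the best recent determinations. It includes
estimates of the residual flavour breaking and of the effect of the
$\rho$ width on the lattice input. We also derive upper and lower
bounds on $\vub$ which hold for an unstable $\rho$, involve only
measurable spectra and Euclidean correlators, and coincide at large
Euclidean time. The correlators needed to evaluate these bounds are
not yet available.
\end{quote}

\section{Introduction}

The CKM element $\vub$ fixes one side of the unitarity triangle, and
its two main determinations still disagree. Inclusive decays give
$(4.19\pm0.17)\times10^{-3}$~\cite{HFLAV}, while $B\to\pi\ell\nu$ gives
$(3.61\pm0.16)\times10^{-3}$~\cite{FLAG}. The decay $B\to\rho\ell\nu$
provides a third value, and unlike $B\to\pi\ell\nu$ it is sensitive to
the axial current.

Flynn, Nakagawa, Nieves and Toki~\cite{FNNT} combined $B\to\rho\ell\nu$
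data with light-cone sum rules (LCSR) and quenched lattice QCD in an
Omn\`es fit, and found $\vub=(2.8\pm0.2)\times10^{-3}$. They pointed
out that quenching is not covered by this error, and that unquenched
calculations would have to deal with an unstable $\rho$. Albertus,
Hern\'andez and Nieves~\cite{AHN} added a line shape and newer data and
obtained $(3.12\pm0.13)\times10^{-3}$. That error also omits quenching.
It further treats eleven points on each LCSR curve as independent, so
that their common normalisation error largely averages away. Errors of
$6\%$ were quoted in~\cite{Fu}, for fixed values of a parameter of the
$\rho$ distribution amplitude.

The current reference values use the correlated LCSR form factors
of~\cite{BSZ}, extrapolated to high $q^2$, and no lattice input. In
units of $10^{-3}$ they are $2.96\pm0.29$~\cite{BPR},
$2.92^{+0.28}_{-0.25}$~\cite{Leljak} and $3.19\pm0.34$~\cite{BelleII}.
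A recent leading-order calculation in $k_T$ factorisation gives
$3.66\pm0.31$~\cite{PQCD}. The resonant form factors have been computed
on the lattice with the finite-volume formalism of~\cite{BHW}, on one
ensemble with $m_\pi\approx320$~MeV and without an extraction of
$\vub$~\cite{Leskovec}. Dispersive descriptions of
$B\to\pi\pi\ell\nu$ are given in~\cite{Kang,Herren}.

In this letter we address both limitations noted in~\cite{FNNT}. We
first show how a Euclidean correlator determines $\vub$ when the $\rho$
is unstable. We then construct unquenched $B\to\rho$ form factors from
the three channels computed by Horgan, Liu, Meinel and
Wingate~\cite{HLMW,HLMW2}, and use them to extract $\vub$. All numbers
follow by hand from published inputs, and the intermediate steps are
tabulated in appendix~\ref{app}.

\section{Extraction Procedure}

\subsection{Form factors and differential decay width}

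We neglect lepton masses, isospin breaking and electroweak corrections.
In the basis $V$, $A_1$, $A_{12}$ of~\cite{BSZ,HLMW}, the helicity
amplitudes for $B^0\to\rho^-\ell^+\nu$ are, up to phases,
\begin{equation}
H^\pm=\sqrt{t_+}\,A_1\mp\sqrt{\lambda/t_+}\;V,\qquad
H^0=8m_Bm_\rho A_{12}/\sqrt{q^2},
\end{equation}
where $t_\pm=(m_B\pm m_\rho)^2$ and $\lambda=(t_+-q^2)(t_--q^2)$.
Writing $\Gamma=\vub^2\zeta$, we have
\begin{equation}
\frac{d\zeta}{dq^2}=\frac{G_F^2\,\lambda^{1/2}}{192\pi^3m_B^3}
\left[\frac{2\lambda q^2}{t_+}V^2+2t_+q^2A_1^2
+64m_B^2m_\rho^2A_{12}^2\right].
\label{eq:rate}
\end{equation}
We take $m_B=5.2795\gev$ and $m_\rho=0.7755\gev$. At zero recoil,
rotational symmetry requires
\begin{equation}
\frac{A_{12}(t_-)}{A_1(t_-)}=\frac{m_B^2-m_\rho^2}{8m_Bm_\rho}=0.833.
\label{eq:end}
\end{equation}

\subsection{Euclidean representation for an unstable $\rho$}
\label{sec:euclid}

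Let the $B$ be at rest and let the hadrons have four-momentum
$P=(E,0,0,k)$, with $k$ fixed and $s=P^2$. Choose one transverse
helicity and define
\begin{equation}
J=\bar b\,\frac{\gamma^1\pm i\gamma^2}{\sqrt2}(1-\gamma_5)u,\qquad
j=\bar d\,\frac{\gamma^1\pm i\gamma^2}{\sqrt2}\,u .
\end{equation}
For hadronic out-states $n$, put $J_n=\langle n|J(0)|B\rangle$ and
$j_n=\langle n|j(0)|0\rangle$, and define
\begin{equation}
W_{ab}(E)=\sum_n(2\pi)^3\delta^4(p_n-P)\,a_n^*b_n,\qquad a,b\in\{j,J\}.
\end{equation}
Lattice QCD gives the Laplace transforms of these densities. We need
\begin{equation}
C(\tau)=\int d^3x\,e^{-ikx^3}\langle0|j^\dagger(\tau,\vec x)J(0)|B\rangle
=\int dE\,e^{-E\tau}W_{jJ}(E),
\end{equation}
and the transforms $G_j(\tau)$ of $W_{jj}$ and $G_J(\tau)$ of $W_{JJ}$.

Split each density as $W=W^\pi+W'$, where $W^\pi$ comes from the
two-pion $P$ wave and $W'$ from all other states. Both parts of
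$W_{jj}$ are measured in $\tau$-lepton decay or $e^+e^-$ annihilation.
For example, $W^\pi_{jj}=s(1-4m_\pi^2/s)^{3/2}|F_\pi|^2/24\pi^2$. For
$E\le m_B-k$, both parts of $M\equiv\vub^2W_{JJ}$ are measurable in
semileptonic $B$ decay. The lepton angle separates the helicities, and
the rate for the chosen one is
\begin{equation}
\frac{d^2\Gamma}{dq^2\,ds}=\frac{G_F^2\,q^2k}{96\pi^3m_B^2}\,M .
\end{equation}
The functions
\begin{equation}
X=\big(W_{jj}^\pi M^\pi\big)^{1/2},\qquad Y=\big(W'_{jj}M'\big)^{1/2}
\end{equation}
can therefore be taken from experiment without knowing $\vub$.

Choose $E_m\le m_B-k$, times $0<\tau_0<\tau$, and an interval $I$ below
$E_m$ on which $X>Y$, for instance one containing the $\rho$ peak. Let
$\bar I$ be the rest of the range below $E_m$, and set
\begin{align}
S&=\int_IdE\,e^{-E\tau}X,\nonumber\\
\Delta&=\int_IdE\,e^{-E\tau}Y+\int_{\bar I}dE\,e^{-E\tau}(X+Y),\\
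\epsilon&=e^{-E_m(\tau-\tau_0)}\big[G_j(\tau_0)G_J(\tau_0)\big]^{1/2}.
\nonumber
\end{align}
Then, provided $|C(\tau)|>\epsilon$,
\begin{equation}
\frac{S-\Delta}{|C(\tau)|+\epsilon}\;\le\;\vub\;\le\;
\frac{S+\Delta}{|C(\tau)|-\epsilon}.
\label{eq:bounds}
\end{equation}
The derivation has three steps. It uses unitarity, the time-reversal
invariance of QCD, and the continuity of $W_{jJ}$ above threshold.

First, at each $E$ only one state contributes to $W^\pi$, so
$\vub|W^\pi_{jJ}|=X$. For the other states the Cauchy--Schwarz
inequality gives $\vub|W'_{jJ}|\le Y$. Hence
\begin{equation}
X-Y\le\vub\,|W_{jJ}|\le X+Y .
\label{eq:point}
\end{equation}

Second, let $\Theta$ be time reversal followed by a rotation through
$\pi$ about the 2-axis. This antiunitary operator preserves $P$. It
leaves the 1-components of vector and axial currents unchanged, and
reverses both their 2-components and the sign of $i$. After constant
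rephasings, $j(0)|0\rangle$ and $J(0)|B\rangle$ are thus
$\Theta$-invariant, and so $W_{jJ}$ is real. By~(\ref{eq:point}) it
does not vanish on $I$, so it has a single sign there. Let $C_<$ be the
part of $C$ with $E\le E_m$. Integrating~(\ref{eq:point}) over $I$, and
using its upper bound on $\bar I$, gives
$\big|\,\vub|C_<|-S\,\big|\le\Delta$.

Third, two further uses of the Cauchy--Schwarz inequality give
\begin{equation}
|C-C_<|\le e^{-E_m(\tau-\tau_0)}\int_{E_m}^\infty dE\,e^{-E\tau_0}
\big(W_{jj}W_{JJ}\big)^{1/2}\le\epsilon .
\end{equation}
Together with the second step this proves~(\ref{eq:bounds}).

Below the four-pion threshold $Y=0$, by $G$-parity. If $I$ starts at
the two-pion threshold, $\Delta/S$ and $\epsilon/|C|$ therefore vanish
exponentially as $\tau\to\infty$, and both bounds tend to $\vub$. At
finite $\tau$ their separation is itself measurable.
Eq.~(\ref{eq:bounds}) needs no form-factor parametrisation, line-shape
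model, Lellouch--L\"uscher factor or inverse Laplace transform. It also
holds with the four-pion channel open, as it is at the physical $\rho$
mass.

The shape of the $B$-decay spectrum enters $S$ only weakly. Let
$G_I=\int_IdE\,e^{-2E\tau}W^\pi_{jj}$ and $M_I=\int_IdE\,M^\pi$, and
form the normalised shapes $p_1=e^{-2E\tau}W^\pi_{jj}/G_I$ and
$p_2=M^\pi/M_I$. Then $S=\sqrt{G_IM_I}\int_IdE\sqrt{p_1p_2}$. When
$\Delta$ and $\epsilon$ are negligible, (\ref{eq:bounds}) becomes
\begin{equation}
\vub=(1-d^2)\,\frac{\sqrt{M_I}}{|C(\tau)|/\sqrt{G_I}},\qquad
d^2=\frac12\int_IdE\,\big(\sqrt{p_1}-\sqrt{p_2}\big)^2 .
\label{eq:overlap}
\end{equation}
For a stable $\rho$, $d=0$ and the denominator is the usual lattice
ratio, equal to $|H^\pm|/\sqrt{2E_\rho}$. For a broad $\rho$ the same
ratio predicts the rate in the window $I$, with a correction that is
quadratic in the mismatch of the two shapes. An r.m.s.\ mismatch of
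$10\%$ in amplitude changes $\vub$ by $0.5\%$.

The ingredients of this argument have precedents. The $B$-to-vacuum
correlator and its two-pion density appear in the sum rules
of~\cite{CKV}. Euclidean correlators are compared with integrated
spectra in~\cite{BM,GH}, and inelastic effects in $F_\pi$ are bounded
with the Cauchy--Schwarz inequality in~\cite{EL}. We are not aware of
an earlier statement of~(\ref{eq:bounds}) or~(\ref{eq:overlap}).

\subsection{Flavour relation}
\label{sec:flavour}

The correlator $C(\tau)$ has not been published at physical quark
masses, so for a numerical result we turn to related channels. Hold the
sea quark masses fixed. Let $x$ and $y$ interpolate the valence masses
of the daughter and spectator quarks linearly between the light mass,
at $0$, and the strange mass, at $1$. At fixed Euclidean time a
connected correlator is a gauge average of quark propagators. It is
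therefore a smooth function of $x$ and $y$, even where a decay
threshold opens. Any smooth quantity $Q(x,y)$ obeys
\begin{equation}
Q(0,0)=Q(1,0)+Q(0,1)-Q(1,1)
+\int_0^1\!dx\int_0^1\!dy\;\partial_x\partial_yQ .
\label{eq:square}
\end{equation}
The four corners, in the order written, are $B\to\rho$, $B\to K^*$,
$B_s\to K^*$ and the connected part of $B_s\to\phi$. A term that
depends on only one of the two masses, however nonlinearly, does not
contribute to the remainder.

The lattice form factors are published as~\cite{HLMW,HLMW2}
\begin{equation}
F(q^2)=\frac{a_0+a_1z}{1-q^2/m_F^2},\qquad
z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}},
\label{eq:z}
\end{equation}
with $t_0=12\gev^2$, and with $t_+$ and $m_F$ appropriate to each
channel. We apply~(\ref{eq:square}) to the coefficients,
\begin{equation}
a_n^{B\to\rho}=a_n^{B\to K^*}+a_n^{B_s\to K^*}-a_n^{B_s\to\phi},
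\label{eq:sum}
\end{equation}
and treat the remainder as a systematic error. For $B\to\rho$ we use
$m_V=5.325\gev$ and $m_{A_1}=m_{A_{12}}=5.724\gev$.

Cancelling flavour breaking between four channels is the idea behind
the double ratios of Grinstein~\cite{Grinstein} and of Ligeti and
Wise~\cite{LW}. The latter vary the heavy quark where we vary the
spectator, and so rely on heavy-quark symmetry for charm. Horgan et
al.\ fitted their three channels jointly to determine the dependence on
the strange quark mass.

\subsection{Theoretical and experimental inputs}

Table~\ref{tab:lat} lists the lattice coefficients, which are
extrapolated to physical quark masses in~\cite{HLMW2}, and the result
of~(\ref{eq:sum}).

\begin{table}
\begin{center}
\begin{tabular}{llccc}
\hline
 & & $a_0$ & $a_1$ & correlation\\ \hline
$B\to K^*$ & $V$ & $0.4975(667)$ & $-2.015(916)$ & $0.8590$\\
 & $A_1$ & $0.2848(233)$ & $0.191(280)$ & $0.9483$\\
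 & $A_{12}$ & $0.2195(238)$ & $0.332(300)$ & $0.9756$\\ \hline
$B_s\to K^*$ & $V$ & $0.3367(466)$ & $-2.879(661)$ & $0.9037$\\
 & $A_1$ & $0.23390(1151)$ & $0.0907(1316)$ & $0.9119$\\
 & $A_{12}$ & $0.20303(1233)$ & $0.4442(1509)$ & $0.9637$\\ \hline
$B_s\to\phi$ & $V$ & $0.4525(303)$ & $-2.399(496)$ & $0.8044$\\
 & $A_1$ & $0.28283(1107)$ & $0.1238(1501)$ & $0.9353$\\
 & $A_{12}$ & $0.20661(978)$ & $0.4763(1473)$ & $0.9690$\\ \hline
$B\to\rho$ & $V$ & $0.3817(868)$ & $-2.495(1.234)$ & $0.863$\\
 & $A_1$ & $0.2359(282)$ & $0.158(344)$ & $0.939$\\
 & $A_{12}$ & $0.2159(285)$ & $0.300(367)$ & $0.971$\\ \hline
\end{tabular}
\end{center}
\caption{Lattice inputs from tables 5, 9 and 7 of~\cite{HLMW2}, with
statistical errors. The last block follows from Eq.~(\ref{eq:sum}), with
the three covariance matrices added.}
\label{tab:lat}
\end{table}

At low $q^2$ we use the LCSR result of~\cite{BSZ},
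\begin{equation}
F(q^2)=\frac{1}{1-q^2/m_F^2}\sum_{n=0}^2\alpha_n\,[z(q^2)-z(0)]^n .
\end{equation}
The poles are as above, $t_0=t_+(1-\sqrt{1-t_-/t_+})$, and
\begin{equation}
\begin{array}{llll}
V: & \alpha_0=0.327(31), & \alpha_1=-0.86, & \alpha_2=1.80,\\
A_1: & \alpha_0=0.262(26), & \alpha_1=0.39, & \alpha_2=0.16,\\
A_{12}: & \alpha_0=0.297(35), & \alpha_1=0.76, & \alpha_2=0.46.
\end{array}
\end{equation}

The HFLAV average of CLEO, BABAR and Belle results is
$\mathcal B(B^+\to\rho^0\ell^+\nu)=(1.58\pm0.11)\times10^{-4}$, with
$\chi^2=12.8$ for 7 degrees of freedom~\cite{HFLAV}. Belle~II has since
measured $(1.625\pm0.079\pm0.180)\times10^{-4}$~\cite{BelleII}. Treating
the two as independent, their weighted mean is
$(1.591\pm0.096)\times10^{-4}$. With $\tau_{B^+}=1.638\ps$, isospin gives
\begin{equation}
\Gamma(B^0\to\rho^-\ell^+\nu)=2\mathcal B/\tau_{B^+}
=(1.942\pm0.117)\times10^{-4}\ps^{-1}.
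\label{eq:gamma}
\end{equation}

\subsection{Definition of the estimator and its errors}

We integrate~(\ref{eq:rate}) with the LCSR form factors below
$12\gev^2$ to get $\zeta_<$, and with the lattice form factors above it
to get $\zeta_>$. Then
\begin{equation}
\vub^2=\Gamma/(\zeta_<+\zeta_>).
\end{equation}
The sum rules are valid up to about $14\gev^2$, so they are not
extrapolated, and the two terms have independent errors. CLEO divided
the $q^2$ range in a similar way, using quenched results~\cite{CLEO}.

We quote theory errors as relative errors on $\sqrt\zeta$. For
$\zeta_<$ we take $9\%$, which is obtained in appendix~\ref{app} from
the published LCSR uncertainty. As in~\cite{BSZ,BPR,BelleII}, we add no
separate width error to the sum rules, which are normalised to the
measured $\rho$ decay constant. For $\zeta_>$ there are four
contributions.
\begin{enumerate}
\item The statistical error is $4.6\%$ (appendix~\ref{app}).
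\item The systematic error of the lattice calculation, mainly from
current matching, is $5\%$~\cite{HLMW}. We take it to be common to all
channels and form factors, so it passes unchanged
through~(\ref{eq:sum}).
\item For the remainder in~(\ref{eq:square}) we assign $4\%$. Start
from $B_s\to\phi$ and consider $a_0+a_1z$ at the mean values of $z$
given in the appendix. Making the daughter light changes this for $V$,
$A_1$ and $A_{12}$ by $-19\%$, $-17\%$ and $-1\%$. Making the spectator
light changes it by $6\%$, $0\%$ and $10\%$. Our error is twice the
product of the largest changes of the two kinds.
\item The lattice calculation treats the vector mesons as stable. For
this we assign $8\%$, which is the whole finite-width effect found
in~\cite{AHN}. We take it as symmetric, because its sign depends on how
the line shape is normalised.
\end{enumerate}
The sum in quadrature is $11.2\%$. Items 3 and 4 are estimates, not
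bounds. We test them below and show how the result depends on them.

\section{Results and discussion}

The two integrals are
\begin{equation}
\zeta_<=(10.64\pm1.91)\ps^{-1},\qquad \zeta_>=(8.05\pm1.81)\ps^{-1}.
\end{equation}
Their sum is $(18.69\pm2.63)\ps^{-1}$, which corresponds to a theory
error of $7.0\%$ on $\vub$. We have made four checks.

\begin{enumerate}
\item The form factors from~(\ref{eq:sum}) give
$A_{12}(t_-)/A_1(t_-)=0.843$. This is within $1.3\%$
of~(\ref{eq:end}), which was not imposed for $B\to\rho$. In the three
input channels the same ratio lies between $0.63$ and $0.73$.

\item At $q^2=12\gev^2$ they give $V=0.66(15)$, $A_1=0.372(45)$ and
$A_{12}=0.341(45)$, with statistical errors. The LCSR values are
$0.745$, $0.355$ and $0.357$. At $13.1\gev^2$ the two differential
rates differ by $1.3\%$, so the central value is insensitive to the
position of the dividing point.

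\item The predicted fraction of decays above $12\gev^2$ is $0.43(7)$.
The averaged Belle and BABAR spectrum in table~II of~\cite{BPR} gives
$0.437(36)$, if its bin errors are treated as independent. With this
measured fraction, each region determines $\vub$ separately:
\begin{equation}
\begin{array}{ll}
10^3\vub=3.21\pm0.14_{\rm exp}\pm0.29_{\rm th} & \mbox{(LCSR only)},\\
10^3\vub=3.25\pm0.16_{\rm exp}\pm0.36_{\rm th} & \mbox{(lattice only)}.
\end{array}
\end{equation}

\item The charm analogue of~(\ref{eq:square}) can be tested on data,
because lifetimes and CKM factors cancel in the double ratio. With the
semielectronic branching fractions of~\cite{PDG}, in units of
$10^{-3}$,
\begin{equation}
\left[\frac{\mathcal B(D^0\to\rho^-)\,\mathcal B(D_s\to\phi)}
{\mathcal B(D^0\to K^{*-})\,\mathcal B(D_s\to K^{*0})}\right]^{1/2}
=\left[\frac{1.50(12)\times23.9(1.6)}{21.5(1.6)\times2.15(28)}\right]^{1/2}
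=0.88(8).
\end{equation}
The departure from unity contains both the flavour remainder and the
width effect. It is compatible with our combined allowance of $9\%$,
but would not support a smaller one. Applying it as a correction to
$\zeta_>$ would raise $10^3\vub$ by $0.17$.
\end{enumerate}

From~(\ref{eq:gamma}) we obtain our main result,
\begin{equation}
\begin{split}
\vub&=(3.22\pm0.10_{\rm exp}\pm0.17_{\rm LCSR}\pm0.16_{\rm lat})
\times10^{-3}\\
&=(3.22\pm0.25)\times10^{-3}.
\end{split}
\label{eq:main}
\end{equation}
Table~\ref{tab:var} shows the effect of changing our assumptions.

\begin{table}
\begin{center}
\begin{tabular}{lc}
\hline
 & $10^3\vub$\\ \hline
Main result & $3.22\pm0.25$\\
No width error & $3.22\pm0.22$\\
Width error common to both $q^2$ regions & $3.22\pm0.34$\\
Lattice form factors fully correlated within each channel & $3.22\pm0.26$\\
LCSR form factors fully correlated & $3.22\pm0.27$\\
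HFLAV error scaled by $\sqrt{12.8/7}$ & $3.23\pm0.26$\\
Belle~II branching fraction only & $3.26\pm0.30$\\
$\mathcal B=(1.35\pm0.12)\times10^{-4}$, as in~\cite{BPR} & $2.97\pm0.25$\\
\hline
No lattice input, LCSR extrapolated & $3.28\pm0.29$\\
\quad with an $8\%$ width error & $3.28\pm0.39$\\ \hline
\end{tabular}
\end{center}
\caption{Dependence of $\vub$ on the inputs and on the treatment of
errors.}
\label{tab:var}
\end{table}

The relative error of~(\ref{eq:main}) is $7.7\%$. It is $9.8\%$
in~\cite{BPR}, about $9\%$ in~\cite{Leljak}, $10.6\%$ in~\cite{BelleII}
and $8.4\%$ in~\cite{PQCD}. The gain is modest, and part of it comes
from averaging more data. For the same data, the lattice input lowers
the theory error from $8.2\%$ to $7.0\%$ and removes the need to
extrapolate the sum rules. This gain persists as long as items 3 and 4
of the error budget together stay below $13\%$. Our relative error is
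about the same as that of~\cite{FNNT}, but there is no longer an
unquantified quenching error.

Most of the rise from the value of~\cite{FNNT} is due to the data: the
fit there corresponds to $\zeta=19.8\ps^{-1}$, which is close to ours.
The choice of experimental average still matters. The lower branching
fraction of~\cite{BPR} reduces $\vub$ by $8\%$, which is more than our
experimental error.

Neglecting correlations, (\ref{eq:main}) is $1.3\sigma$ below the
$B\to\pi$ value and $3.2\sigma$ below the inclusive value. The sum rules
and the unquenched lattice input separately favour the exclusive side.
The largest contribution to the lattice error is now the $\rho$ width.
A calculation of $C(\tau)$ at physical masses, together with a measured
$B\to\pi\pi\ell\nu$ spectrum, would remove both it and the flavour
remainder through Eq.~(\ref{eq:bounds}).

\appendix
\section{Integration and error propagation}
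\label{app}

We use $t_+=36.663\gev^2$, $t_-=20.286\gev^2$ and
$G_F^2/(192\pi^3m_B^3\hbar)=2.3593\times10^{-4}\ps^{-1}\gev^{-8}$. For
$\zeta_<$ we apply the three-point Gauss--Legendre rule on $[0,12]$.
For $\zeta_>$ we substitute $q^2=t_--u^2$, with
$u\le u_m=2.8785\gev$. The integrand is then analytic and even in $u$,
and we use the three positive nodes of the six-point rule on
$[-u_m,u_m]$. The weights $w$ below include the Jacobian $2u$. The last
three columns are the three terms of~(\ref{eq:rate}) multiplied by $w$,
in $\mathrm{ps}^{-1}$.
\begin{center}
\begin{tabular}{rcr|ccc|ccc}
\hline
$q^2$ & $w$ & $\lambda^{1/2}$ & $V$ & $A_1$ & $A_{12}$ & $T_V$ & $T_{A_1}$ & $T_{A_{12}}$\\ \hline
1.352 & 3.333 & 25.856 & 0.3519 & 0.2695 & 0.3024 & 0.124 & 0.146 & 1.996\\
6.000 & 5.333 & 20.930 & 0.4677 & 0.2999 & 0.3234 & 0.826 & 1.042 & 2.955\\
10.648 & 3.333 & 15.835 & 0.6623 & 0.3405 & 0.3488 & 0.796 & 1.127 & 1.625\\
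\multicolumn{6}{r|}{$\zeta_<=10.64$} & 1.746 & 2.316 & 6.575\\ \hline
13.081 & 2.647 & 13.035 & 0.7605 & 0.3897 & 0.3538 & 0.571 & 1.186 & 1.094\\
16.663 & 3.953 & 8.512 & 1.2425 & 0.4632 & 0.4074 & 0.807 & 2.081 & 1.414\\
19.814 & 1.850 & 2.819 & 2.0538 & 0.5588 & 0.4742 & 0.045 & 0.558 & 0.297\\
\multicolumn{6}{r|}{$\zeta_>=8.05$} & 1.423 & 3.825 & 2.804\\ \hline
\end{tabular}
\end{center}
The much cruder three-point Simpson rule, in the same variables, gives
$10.62$ and $8.00$, so the quadrature error is negligible. Extrapolating
the LCSR form factors to the upper three nodes gives
$\zeta_>=7.37\ps^{-1}$. Their longitudinal fraction over the full range
is then $0.515$, in agreement with $0.512$ in~\cite{BPR}.

At the upper three nodes, $z_i=-0.0112$, $-0.0524$ and $-0.0950$. Each
$T_F$ is quadratic in $a_0+a_1z_i$, so
\begin{equation}
\delta\ln\sqrt{\zeta_>}=\sum_Fg_F\,(\delta a_0^F+\bar z_F\,\delta a_1^F),
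\qquad g_F=\frac1{\zeta_>}\sum_i\frac{T_{F,i}}{a_0^F+a_1^Fz_i},
\end{equation}
where $\bar z_F$ is the mean of the $z_i$ weighted by the terms of
$g_F$. Table~\ref{tab:lat} then gives the following errors.
\begin{center}
\begin{tabular}{lcc|ccc}
\hline
 & $g_F$ & $\bar z_F$ & $B\to K^*$ & $B_s\to K^*$ & $B_s\to\phi$\\ \hline
$V$ & 0.378 & $-0.0345$ & 1.61\% & 1.05\% & 0.73\%\\
$A_1$ & 2.079 & $-0.0463$ & 2.44\% & 1.34\% & 1.08\%\\
$A_{12}$ & 1.713 & $-0.0419$ & 2.03\% & 1.11\% & 0.70\%\\ \hline
\multicolumn{3}{l|}{$A_1$--$A_{12}$ correlation} & 0.15 & 0.11 & 0.29\\
\multicolumn{3}{l|}{Total} & 3.8\% & 2.1\% & 1.6\%\\ \hline
\end{tabular}
\end{center}
The correlations follow from the off-diagonal entries in the tables
of~\cite{HLMW2}, where $V$ is uncorrelated with the axial form factors.
The three totals add in quadrature to $4.6\%$. Correlations between the
channels are not published. A common positive correlation would reduce
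the error, because of the minus sign in~(\ref{eq:sum}).

For the sum rules, the errors on $\alpha_0$ are $11.8\%$ for the
longitudinal amplitude and $9.8\%$ for the transverse ones. We describe
the uncertainty by these two normalisations, with correlation $c$. For
a longitudinal fraction $f_L$, the error on $\sqrt\zeta$ in per cent is
\begin{equation}
\big[(11.8f_L)^2+9.8^2(1-f_L)^2+2c\,(11.8)(9.8)f_L(1-f_L)\big]^{1/2}.
\end{equation}
Belle~II propagated the LCSR uncertainties over the whole range, where
$f_L=0.51$, and found $0.26/3.19=8.2\%$~\cite{BelleII}. This fixes
$c=0.12$. As a check, the same $c$ predicts an error of $0.072$ on
$f_L$, against the published $0.068$~\cite{BPR}. Below $12\gev^2$ we
have $f_L=0.618$, which gives $8.6\%$, and we round this up to $9\%$.
The extreme choice $c=1$ gives the $11\%$ used in table~\ref{tab:var}.

\end{document}
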